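\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Selberg's Three-Quarters Conjecture}
\newtheorem*{conjB}{Selberg's Finiteness Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Selberg's conjectures on $a$-points for generic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26, 11M41, 11K06}

\begin{abstract}
Selberg conjectured that, for $a\neq0$, three-quarters of the nontrivial solutions of $\z(s)=a$ lie to the left of the critical line, one-quarter to the right, and only finitely many on it. We prove these statements unconditionally for $\lambda^{1/2-s}\z(s)$, for every $a\ne0$ and every $\lambda>0$ outside a set of Hausdorff dimension zero. The same holds with $\z$ replaced by any $L$-function satisfying Selberg's standing hypotheses. Inside the Selberg class, we prove the three-quarters law in logarithmic density for almost every member of a family of degree three. For $\z$ itself we show that, for every $a\neq0$, at least three-quarters of the solutions of $\z(s)^2=a^2$ lie to the left of the line.
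\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$ and fix a complex number $a\neq0$. An \emph{$a$-point} of a function $F$ is a solution $\rho_a=\beta_a+i\gamma_a$ of $F(s)=a$. Let $N_a(T;F)$ be the number of $a$-points with $1<\gamma_a\le T$ in a fixed, sufficiently wide, vertical strip, counted with multiplicity. We split this number as
\[
N_a(T;F)=N_a^-(T;F)+N_a^0(T;F)+N_a^+(T;F)
\]
according to whether $\beta_a<1/2$, $\beta_a=1/2$ or $\beta_a>1/2$.

For the Riemann zeta-function $N_a(T;\z)\sim \frac{T}{2\pi}\log T$, and Levinson \cite{Lev} proved that almost all $a$-points are arbitrarily close to the critical line. Selberg \cite{Sel} asked on which side of the line they fall. He worked with the functions $F(s)=\sum b_nn^{-s}$ of what is now called the Selberg class $\mathcal S$, under two standing hypotheses. The first is that
\[
\sum_{p\le x}\frac{|b_p|^2}{p}=n_F\log\log x+O(1)
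\]
for a positive integer $n_F$. The second is that, for some $c>0$ and uniformly for $\sigma>1/2$, the function $F$ has $O(T^{1-c(\sigma-1/2)}\log T)$ zeros up to height $T$ with real part greater than $\sigma$. Following Christ \cite{Chr}, we write $\mathcal S^*$ for the class of these functions. It contains $\z(s)$ and the primitive Dirichlet $L$-functions. Selberg made two conjectures (see \cite{Les} and Chapter 4 of \cite{Chr} for accounts).

\begin{conjA}
For every $a\neq0$,
\[
N_a^-(T;F)\sim\tfrac34N_a(T;F)\qquad\text{and}\qquad N_a^+(T;F)\sim\tfrac14N_a(T;F).
\]
\end{conjA}

\begin{conjB}
For every $a\ne0$, only finitely many $a$-points lie on the half-line $\sigma=1/2$, $t>1$.
\end{conjB}

Assuming the Riemann hypothesis, Selberg showed that at least one-half of the $a$-points of $\z$ lie to the left of the line; the proof is in Tsang's thesis \cite{Tsa}. Lester \cite{Les} proved unconditionally that at most one-half lie on the line. He lowered this to zero percent under a spacing hypothesis that follows from Montgomery's pair correlation conjecture. Banks, Castillo-Garate, Fontana and Morpurgo \cite{Ban} showed that only countably many values are taken more than once by $\z(\frac12+it)$. Recently Goulden \cite{Gou} studied $\z(s)=f(s)$ for slowly growing targets $f$. He showed that the proportion of solutions to the right of the line tends to zero when $\log|f(iT)|/\sqrt{\log\log T}\to\infty$, which is outside the range where Selberg's proportions are expected. We have not found in the literature an unconditional instance of the three-quarters law.

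We prove both conjectures, for all $a$ at once, after a generic change of scale. For $\lambda>0$ put
\[
F_\lambda(s)=\lambda^{1/2-s}F(s).
\]
This function has the same zeros as $F$ and the same modulus on the critical line. Up to a constant factor, $\z_\lambda$ is the zeta-function of the lattice $\lambda\Z$. We show that if $F\in\mathcal S^*$, then $F_\lambda$ satisfies both conjectures for all $\lambda$ outside a set of Hausdorff dimension zero. We also obtain the three-quarters law, in logarithmic density, for some members of $\mathcal S^*$ with no rescaling.

We do not prove either conjecture for $\z$ itself, since our exceptional set may have to contain $\lambda=1$. For $\z$ we obtain the conjectured lower bound of three-quarters when the values $a$ and $-a$ are counted together.

\section{Main Results}

Let $F\in\mathcal S$ have degree $d>0$. We use the following standard facts. The function $F$ has at most polynomial growth in vertical strips, and $F(s)\to1$ uniformly in $t$ as $\sigma\to\infty$. It satisfies $F(s)=\Delta(s)\overline{F(1-\bar s)}$, where, by Stirling's formula,
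\begin{equation}\label{stirling}
|\Delta(s)|\asymp t^{d(1/2-\sigma)},\qquad \frac{\Delta'}{\Delta}(s)=-d\log t+O(1)
\end{equation}
for bounded $\sigma$ and large $t$. Write $\Delta(\frac12+it)=e^{-2i\theta_F(t)}$. Then $Z_F(t)=e^{i\theta_F(t)}F(\frac12+it)$ is real, and
\begin{equation}\label{polar}
F_\lambda(\tfrac12+it)=Z_F(t)e^{-i\vt(t)},\qquad \vt(t)=\theta_F(t)+t\log\lambda .
\end{equation}
For $F=\z$ we write simply $\theta$ and $Z$. Since $\vt'(t)=\frac d2\log t+O(1)$, we may fix $t_0\ge10$ so that $\vt$ is real analytic and $\vt'\ge1$ on $[t_0,\infty)$.

Let $a=|a|e^{i\phi}$. As in \cite{Les}, the \emph{shifted Gram points} are the numbers $g_n>t_0$ with $\vt(g_n)=\pi n-\phi$, $n\in\Z$. At these points
\[
e^{-i\phi}F_\lambda(\tfrac12+ig_n)=(-1)^nZ_F(g_n).
\]
Lester observed that every $a$-point on the critical line sits at a shifted Gram point. Indeed, by \eqref{polar}, those above height $t_0$ are the points $\frac12+ig_n$ with $(-1)^nZ_F(g_n)=|a|$. Our starting point is that the same sequence also counts the $a$-points to the right of the line. Let
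\[
R(T;r,\phi)=\#\{g_n\le T:\ (-1)^nZ_F(g_n)>r\}.
\]
Put $\mu=\min(\lambda,1)$, unless $\lambda=a=1$, when we let $\mu$ be the least $n>1$ with $b_n\ne0$.

\begin{thm}\label{exact}
For every $F\in\mathcal S$ of positive degree, every $\lambda>0$ and every $a\neq0$,
\[
N_a^+(T;F_\lambda)=R(T;|a|,\phi)-\frac{T}{2\pi}\log\mu+O(\log T).
\]
\end{thm}

For generic $\lambda$ we can evaluate the right-hand side with a power saving. No hypothesis on the zeros of $F$ is needed.

\begin{thm}\label{generic}
Let $F\in\mathcal S$ have positive degree. There is a set $\mathcal E_F\subset(0,\infty)$ of Hausdorff dimension zero such that the following hold for every $\lambda\notin\mathcal E_F$ and every $a\ne0$.
\begin{enumerate}
\item[(i)] For some $\delta=\delta(F,\lambda)>0$,
\[
N_a^+(T;F_\lambda)=\frac1{2\pi}\int\limits_{\substack{t_0<t\le T\\ |F(1/2+it)|>|a|}}\vt'(t)\,dt-\frac T{2\pi}\log\mu+O(T^{1-\delta}).
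\]
\item[(ii)] If $\sum|b_n|^2/n=\infty$, then $N_a^0(T;F_\lambda)$ is bounded as $T\to\infty$.
\item[(iii)] At most one $a$-point of $F_\lambda$ is multiple.
\end{enumerate}
\end{thm}

\begin{cor}\label{main}
Let $F\in\mathcal S^*$ and $\lambda\notin\mathcal E_F$. Then $F_\lambda$ satisfies both of Selberg's conjectures. In particular, this is so unconditionally for $\lambda^{1/2-s}\z(s)$.
\end{cor}

The function $F_\lambda$ is not in $\mathcal S$ when $\lambda\neq1$. To stay inside the class we use a vertical shift as the parameter. Let $\chi$ be the nonprincipal character modulo $4$, let $L(s)=L(s,\chi)$, and put
\[
G_\tau(s)=\z(s)L(s+i\tau)^2\qquad(\tau\in\R).
\]
Each $G_\tau$ belongs to $\mathcal S^*$, with $d=3$ and $n_F=5$.

\begin{thm}\label{class}
For almost every $\tau\in\R$ and every $a\neq0$, the $a$-points of $G_\tau$ satisfy
\[
\sum_{\substack{1<\gamma_a\le T\\ \beta_a<1/2}}\frac1{\gamma_a}\sim\frac34\sum_{1<\gamma_a\le T}\frac1{\gamma_a},
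\qquad
\sum_{\substack{1<\gamma_a\le T\\ \beta_a>1/2}}\frac1{\gamma_a}\sim\frac14\sum_{1<\gamma_a\le T}\frac1{\gamma_a}.
\]
The exceptional set of $\tau$ does not depend on $a$. If the Riemann hypothesis holds for $\z$, then $G_\tau$ also satisfies the Finiteness Conjecture for all but countably many $\tau$.
\end{thm}

A formal proof of the Riemann hypothesis has been announced by Alp\"oge \cite{Alp}. We do not rely on it, and the hypothesis enters only in the last sentence of Theorem \ref{class}.

Theorem \ref{exact} also has consequences for the unscaled zeta-function.

\begin{cor}\label{pair}
Let $\kappa^\pm(a;T)=N^\pm_{a^2}(T;\z^2)/N_{a^2}(T;\z^2)$. Thus $\kappa^-$ and $\kappa^+$ are the proportions of the solutions of $\z(s)=\pm a$ to the left and to the right of the critical line.
\begin{enumerate}
\item[(i)] For every $a\ne0$ we have $\kappa^-(a;T)\ge\frac34-o(1)$.
\item[(ii)] For every $r>0$ we have $\kappa^-(re^{i\phi};T)\to\frac34$ and $\kappa^+(re^{i\phi};T)\to\frac14$ in measure, as functions of $\phi\in[0,\pi]$.
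\item[(iii)] Montgomery's pair correlation conjecture, in the form stated in \cite{Les}, implies the Three-Quarters Conjecture for $\z(s)^2$.
\end{enumerate}
\end{cor}

Theorem \ref{exact} explains the proportion one-quarter. One factor $1/2$ is the probability that $|Z_F(g_n)|>|a|$, and it comes from Selberg's central limit theorem. The other is the probability that $(-1)^nZ_F(g_n)$ is positive, that is, that Gram's sign rule holds at $g_n$. The difficulty is to rule out a resonance between the sign changes of $Z_F$ and the Gram points. Varying $\lambda$ moves the Gram points and leaves $Z_F$ fixed, so few $\lambda$ can resonate at any one height. Varying $\tau$ changes the phase only by a factor close to $t^{i\tau}$. This is why Theorem \ref{class} involves logarithmic density. The square in $G_\tau$ keeps the sign of $Z_{G_\tau}$ independent of $\tau$.

Shifted Gram points were studied, as intersections of the curve $\z(\frac12+it)$ with lines through the origin, by Kalpokas and Steuding \cite{KS}. The geometry behind Theorem \ref{exact} is close to the ``X-ray'' picture of Arias de Reyna \cite{Ari}. Our metric arguments follow the classical pattern of Erd\H os and Taylor \cite{ET} and of Davenport, Erd\H os and LeVeque \cite{DEL}. The use of analyticity to make coincidences countable is in the spirit of \cite{Ban}.

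We end this section by deducing the corollaries. Throughout,
\[
\Psi=\tfrac12\log\log T,\qquad Q(\alpha)=\frac1{\sqrt{2\pi}}\int_\alpha^\infty e^{-x^2/2}\,dx .
\]

\begin{proof}[Proof of Corollary \ref{main}]
Selberg's central limit theorem \cite{Sel} states that, for $F\in\mathcal S^*$ and fixed $\alpha$, the set of $t\in[T,2T]$ with $\log|F(\frac12+it)|>\alpha\sqrt{n_F\Psi}$ has measure $(Q(\alpha)+o(1))T$. Hence, for fixed $r>0$,
\begin{equation}\label{half}
\meas\{0<t\le T:|F(\tfrac12+it)|>r\}\sim T/2 .
\end{equation}
Theorem \ref{generic}(i) now gives $N_a^+(T;F_\lambda)\sim\frac d{8\pi}T\log T$. By Lemma \ref{count} below, this is one-quarter of $N_a(T;F_\lambda)$. Since $\sum|b_p|^2/p$ diverges, part (ii) applies. So all but finitely many of the remaining $a$-points lie to the left.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pair}]
Take $F=\z$ and $\lambda=1$, and put $N=\frac T{2\pi}\log T$. The values $a=re^{i\phi}$ and $-a$ have the same shifted Gram points, with opposite parities. Let $B(\phi)$ and $B^*(\phi)$ count the $g_n\le T$ with $|Z(g_n)|>r$ and with $|Z(g_n)|\ge r$ respectively. By Theorem \ref{exact} and Lemma \ref{count}, for each $\phi$,
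\[
\kappa^+(a;T)=\frac{B(\phi)}{2N}+o(1),\qquad \kappa^-(a;T)=1-\frac{B^*(\phi)}{2N}+o(1).
\]
Theorem 2.1 of \cite{Les} states that, for fixed $\phi$ and $\alpha$, the proportion of $g_n\in(T,2T]$ with $\log|Z(g_n)|\ge\alpha\sqrt\Psi$ is at most $Q(\alpha)+o(1)$. Letting $\alpha\to0^-$ and summing dyadically, we get $B(\phi)\le B^*(\phi)\le(\frac12+o(1))N$. This proves (i).

Theorem 2.2 of \cite{Les} shows that, under the pair correlation conjecture, $\log|Z(g_n)|/\sqrt\Psi$ has a standard normal limiting distribution. Then $B(\phi)\sim B^*(\phi)\sim N/2$, which proves (iii).

For (ii), a change of variable and \eqref{half} give
\[
\int_0^\pi B(\phi)\,d\phi=\int\limits_{t_0<t\le T,\ |Z(t)|>r}\theta'(t)\,dt\sim\frac\pi2N.
\]
So $B/N-1/2$ has mean $o(1)$. It is uniformly bounded, and its positive part tends to zero pointwise. It therefore tends to zero in $L^1[0,\pi]$. The upper bound for $B^*$ then shows that $B^*/N\to1/2$ in measure as well.
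\end{proof}

\section{Preliminary Lemmas}

In the first three lemmas $F\in\mathcal S$ has degree $d>0$. By the definition of $\mu$, there are $c\ne0$ and $A\ge2$, depending on $F$, $\lambda$ and $a$, such that
\begin{equation}\label{right}
|F(s)-1|\le\tfrac12,\qquad \Big|\frac{F_\lambda(s)-a}{c\mu^{-s}}-1\Big|\le\tfrac12\qquad(\sigma\ge A).
\end{equation}

\begin{lem}\label{count}
Let $T$ be large. There are $O(\log T)$ $a$-points of $F_\lambda$ with $1-A\le\beta_a\le A$ and $|\gamma_a-T|\le1$. If none has ordinate $T$, then $\arg(F_\lambda-a)$ changes by $O(\log T)$ along any subsegment of $[1-A+iT,A+iT]$. Moreover,
\[
N_a(T;F_\lambda)=\frac d{2\pi}T\log T+O(T).
\]
\end{lem}

\begin{proof}
The function $F_\lambda-a$ grows polynomially and is $\gg1$ in modulus at $A+iT$. The first two claims follow from Jensen's formula in the usual way \cite[\S9.2, \S9.4]{Tit}.

By \eqref{stirling} and \eqref{right}, $|F_\lambda(s)|\to\infty$ as $t\to\infty$ in any fixed strip contained in $\sigma\le1-A$. On $\sigma=1-A$ the argument of $F_\lambda-a$ is $-dt\log t+O(t)$, and on $\sigma=A$ it is $O(t)$. The argument principle gives the last claim.
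\end{proof}

\begin{lem}\label{level}
For large $T$, and uniformly in $r\ge0$, the equation $|Z_F(t)|=r$ has $O(\log T)$ solutions in $[T,T+1]$.
\end{lem}

\begin{proof}
Choose $C>0$ so that $|Z_F|\le T^C$ on this interval. We may suppose that $r\le T^C$. The solutions give zeros $\frac12+it$ of $F(s)^2/\Delta(s)-r^2$. By \eqref{stirling}, this function has modulus at least $1$ at $A'+iT$, if $A'$ is a large enough constant. It is holomorphic and bounded by a power of $T$ in the disc of radius $4A'$ about that point. Now apply Jensen's formula.
\end{proof}

\begin{lem}\label{large}
If $\sum|b_n|^2/n=\infty$, then $\max_{|t-T|\le T^{2/3}}|Z_F(t)|\to\infty$ as $T\to\infty$.
\end{lem}

\begin{proof}
Let $dm=(\pi T)^{-1/2}e^{-(t-T)^2/T}dt$. Moving the line of integration to $\sigma=2$, we find for fixed $n$ that
\[
\int F(\tfrac12+it)n^{it}dm=\sum_k\frac{b_k}{\sqrt k}\Big(\frac nk\Big)^{iT}e^{-\frac T4\log^2(n/k)}+o(1)=\frac{b_n}{\sqrt n}+o(1).
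\]
For fixed $M$ the functions $n^{-it}$, $n\le M$, are asymptotically orthonormal in $L^2(dm)$. Hence $\int|F(\frac12+it)|^2dm\ge\sum_{n\le M}|b_n|^2/n-o(1)$. The range $|t-T|>T^{2/3}$ contributes $o(1)$ to the integral, and $M$ is arbitrary.
\end{proof}

The next two lemmas are needed only for Theorem \ref{class}. Put
\[
\theta_1(t)=\arg\Gamma(\tfrac34+\tfrac{it}2)+\tfrac t2\log\tfrac4\pi,\qquad Z_1(t)=e^{i\theta_1(t)}L(\tfrac12+it),
\]
so that $Z_1$ is real. For large $t$, both $\theta$ and $\theta_1$ have first derivative $\frac12\log t+O(1)$ and bounded second derivative. Let
\[
T_0=T^{1/\Psi},\qquad Y=T^{1/\Psi^4},
\]
\[
P_0(t)=\Re\sum_{p\le Y}\frac1{p^{1/2+it}},\qquad P_1(t)=\Re\sum_{p\le Y}\frac{\chi(p)}{p^{1/2+it}}.
\]
Let $\omega_T$ be the probability measure on $[T_0,T]$ proportional to $(\log t)\,dt/t$.

\begin{lem}\label{clt}
Fix $\tau\in\R$, let $t$ be distributed according to $\omega_T$, and let $T\to\infty$. Then
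\[
\frac{\log|Z(t)|-P_0(t)}{\sqrt\Psi}\to0,\qquad \frac{\log|Z_1(t+\tau)|-P_1(t+\tau)}{\sqrt\Psi}\to0
\]
in probability. Also, $\Psi^{-1/2}(P_0(t),P_1(t+\tau))$ converges in law to a pair of independent standard normal variables.
\end{lem}

\begin{proof}
We quote the approximation that underlies Selberg's central limit theorem. For each $\epsilon>0$, the inequality
\[
\Big|\log|L(\tfrac12+it)|-\Re\sum_{p\le X}\frac{\chi(p)}{p^{1/2+it}}\Big|\le\epsilon\sqrt{\log\log X}
\]
holds on $[X,2X]$ outside a set of measure $o(X)$, and likewise for $\z$. See \cite{Sel}, and for proofs \cite{Tsa, RS} in the case of $\z$ and \cite{BH, HW} in the case of $L$.

For $T_0/2\le X\le T$ we have $\log\log X\sim2\Psi$. By the mean value theorem for Dirichlet polynomials \cite{MV}, the terms with $Y<p\le X$ have mean square $\ll\log\Psi$ on $[X,2X]$. On each dyadic interval the density of $\omega_T$ varies by a bounded factor. The first claim follows.

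Fix $k$. If $m\ne n$ and $m,n\le Y^k$, then integration by parts gives $\int(m/n)^{it}d\omega_T\ll Y^k/T_0$. As $T_0=Y^{\Psi^3}$, each mixed moment of $P_0(t)$ and $P_1(t+\tau)$ changes by $o(1)$ when the $p^{-it}$ are replaced by independent variables uniformly distributed on the unit circle. In this model we have sums of independent bounded variables. Both variances are asymptotic to $\Psi$, and the covariance is $\frac12\Re\sum_{p\le Y}\chi(p)p^{-1-i\tau}=O_\tau(1)$. The normalized moments therefore tend to the Gaussian ones.
\end{proof}

\begin{lem}\label{meansq}
Fix $K,C\ge1$, $\xi\in\R$ and an integer $m\neq0$, and let $\theta_*$ be $\theta$ or $\theta_1$. Let $\nu$ be a complex measure on $[T_0/2,2T]$ with $|\nu|([t,t+1])\le C/(t\log T)$ for all $t\ge1$. Then, uniformly in $\nu$,
\[
\int_{-K}^K\bigg|\int\exp\Big(\frac{i\xi P_1(t+\tau)}{\sqrt\Psi}+im\theta_*(t+\tau)\Big)d\nu(t)\bigg|^2d\tau\ll\Psi^{-2}.
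\]
\end{lem}

\begin{proof}
Expand the square as an integral over pairs $(t,t')$, and let $I(t,t')$ be the resulting integral over $\tau$. Put $D=\Psi^{-2}\log T$. The measure $|\nu|$ has mass $O(1)$, and the pairs with $|\log(t/t')|\le D$ have measure $\ll D/\log T=\Psi^{-2}$. For these pairs we use $I\ll1$.

For the other pairs, the phase $m\theta_*(t+\tau)-m\theta_*(t'+\tau)$ has $\tau$-derivative $\frac m2\log(t/t')+O(1)$, which is $\gg D$ in absolute value. Its second derivative is bounded. One integration by parts gives
\[
I(t,t')\ll\frac{1+V(t)+V(t')}D,\qquad V(t)=\int_{t-K}^{t+K}|P_1'(u)|\,du .
\]
By Cauchy's inequality and \cite{MV}, the mean of $|P_1'|$ on $[X,2X]$ is $\ll\log Y$ when $X\ge Y$. Hence
\[
\int V\,d|\nu|\ll\frac1{\log T}\int_{T_0/4}^{4T}|P_1'(u)|\frac{du}u\ll\log Y.
\]
So these pairs contribute $\ll(\log Y)/D=\Psi^{-2}$.
\end{proof}

\section{A Formula for $N_a^+(T;F_\lambda)$}

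We compute the winding of the curve $F_\lambda(\frac12+it)$ about $a$ by counting its crossings of the ray that starts at $a$ and points away from the origin. The functional equation forces all these crossings to have the same orientation.

\begin{proof}[Proof of Theorem \ref{exact}]
Moving $t_0$ or $T$ up by at most $1$ alters each term by $O(\log T)$. So we may suppose that neither is a shifted Gram point or the ordinate of an $a$-point.

For $r>0$ put
\[
w_r(t)=e^{-i\phi}F_\lambda(\tfrac12+it)-r=Z_F(t)e^{-i(\vt(t)+\phi)}-r .
\]
Suppose that $t>t_0$ and $w_r(t)\in[0,\infty)$. Then $Z_F(t)\ne0$, so $\sin(\vt(t)+\phi)=0$. Thus $t=g_n$ for some $n$, and $(-1)^nZ_F(g_n)\ge r$. Since $\Im w_r=-Z_F\sin(\vt+\phi)$, at such a point we have
\begin{equation}\label{down}
\Re\big(e^{-i\phi}F_\lambda'(\tfrac12+ig_n)\big)=\Im w_r'(g_n)=-(-1)^nZ_F(g_n)\vt'(g_n)<0 .
\end{equation}

Let $\mathcal R$ be the rectangle $\frac12\le\sigma\le A$, $t_0\le t\le T$. By \eqref{down} with $r=|a|$, every $a$-point on its left side is simple. As $r$ increases from $|a|$, the corresponding root of $e^{-i\phi}F_\lambda(s)=r$ has initial velocity $e^{i\phi}/F_\lambda'(s)$. This has negative real part, so the root leaves $\mathcal R$.

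Take $r>|a|$ sufficiently close to $|a|$, depending on $T$. Then $e^{-i\phi}F_\lambda-r$ has no zeros on the boundary of $\mathcal R$, and it has $N_a^+(T;F_\lambda)+O(1)$ zeros inside. Also $R(T;r,\phi)=R(T;|a|,\phi)$. Along the bottom, right and top sides, the change in its argument is within $O(1)$ of that for $F_\lambda-a$. By \eqref{right} and Lemma \ref{count}, this change is
\[
-T\log\mu+O(\log T).
\]

As $t$ increases from $t_0$ to $T$, the curve $w_r(t)$ meets the positive real axis exactly $R(T;r,\phi)$ times. By \eqref{down}, it crosses from the upper half-plane to the lower one each time. Hence its argument changes by $-2\pi R(T;r,\phi)+O(1)$. The left side of $\mathcal R$ is traversed downwards, so it contributes $2\pi R(T;r,\phi)+O(1)$. The theorem follows from the argument principle.
\end{proof}

\section{Shifted Gram Points for Generic $\lambda$}

\begin{prop}\label{equi}
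Let $F\in\mathcal S$ have positive degree. For every $\lambda$ outside a set of Hausdorff dimension zero there is a $\delta>0$ such that, uniformly in $r\ge0$ and $\phi\in\R$,
\[
R(T;r,\phi)=\frac1{2\pi}\int\limits_{t_0<t\le T,\ |Z_F(t)|>r}\vt'(t)\,dt+O(T^{1-\delta}).
\]
\end{prop}

The uniformity allows us to take $r=e^{\alpha\sqrt\Psi}$. So for these $\lambda$ the central limit theorem holds unconditionally at the shifted Gram points of $\z_\lambda$. For $\lambda=1$ it is proved in \cite{Les} under the spacing hypothesis.

\begin{proof}
Write $\ell=\log\lambda$. It is enough to treat $|\ell|\le K$ for each integer $K$. Fix $0<\eta<1/10$, let $X$ be a large power of $2$, and put $H=\lfloor X^\eta\rfloor$. For $X\le U\le2X$ and $r\ge0$ let
\[
E^\pm(U,r)=\{X<t<U:\ \pm Z_F(t)>r\}.
\]
These sets do not depend on $\ell$ or $\phi$. Let $R^*(U,r)$ be the number of $g_n\in(X,U)$ with $(-1)^nZ_F(g_n)>r$. It counts the $t\in E^+$ with $\vt(t)+\phi\in2\pi\Z$ together with the $t\in E^-$ with $\vt(t)+\phi\in\pi+2\pi\Z$. We compare it with
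\[
M(U,r)=\frac1{2\pi}\int_{E^+\cup E^-}\vt'(t)\,dt.
\]
Our aim is to show that, for most $\ell$,
\begin{equation}\label{block}
R^*(U,r)-M(U,r)\ll\frac{X\log X}H\qquad\text{for all $U$, $r$ and $\phi$.}
\end{equation}

We first reduce to finitely many pairs $(U,r)$. For $0\le j,k\le H$ put $U_j=X+jX/H$, and choose $r_k$ so that
\[
\meas\{X<t<2X:|Z_F(t)|>r_k\}=X(1-k/H),
\]
with $r_0=0$ and $r_H=\max_{[X,2X]}|Z_F|$. This is possible because the level sets of $Z_F$ in $[X,2X]$ are finite. Both $R^*$ and $M$ increase with $U$, decrease with $r$, and vanish for $r\ge r_H$. Between neighbouring grid points $M$ changes by $O(X\log X/H)$. It therefore suffices to prove \eqref{block} at the points $(U_j,r_k)$.

Fix such a point and a sign. The set $E^\pm$ is a finite union of disjoint open intervals. Let $\mathcal X$ be either the set of their left endpoints or the set of their right endpoints. By Lemma \ref{level}, $\mathcal X$ has $O(\log X)$ elements in each unit interval. Put
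\[
S_h(\ell)=\sum_{x\in\mathcal X}e^{ih\vt(x)}=\sum_{x\in\mathcal X}e^{ih\theta_F(x)}e^{ih\ell x}\qquad(1\le h\le H).
\]
Altogether there are $O(H^3)$ such sums. Call $\ell$ \emph{bad at height $X$} if one of them exceeds $X/H$ in modulus.

Let $\psi(y)=\{y\}-\frac12$. The number of integers in an open interval $(y,y')$ is $y'-y+\psi(y)+\psi(-y')$. Hence $R^*-M$ is a sum of four expressions of the form
\[
\sum_{x\in\mathcal X}\psi\Big(\pm\frac{\vt(x)+\phi'}{2\pi}\Big),\qquad \phi'\in\{\phi,\phi+\pi\}.
\]
By the inequalities of Koksma and Erd\H os--Tur\'an \cite[Chapter 2]{KN}, each of these is
\[
\ll\frac{|\mathcal X|}H+\sum_{h\le H}\frac{|S_h(\ell)|}h,
\]
uniformly in $\phi$. Thus \eqref{block} holds unless $\ell$ is bad at height $X$.

We now cover the bad set. For each of our sums,
\[
\int_{-K}^K|S_h(\ell)|^2d\ell\ll_K\int_\R|S_h(\ell)|^2e^{-\ell^2}d\ell\ll\sum_{x,x'\in\mathcal X}e^{-h^2(x-x')^2/4}\ll X\log^2X .
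\]
Also $S_h'(\ell)\ll HX^2\log X$. Divide $[-K,K]$ into equal intervals of length $w\asymp(H^2X\log X)^{-1}$, so short that $S_h$ varies by at most $X/(2H)$ on each. If $|S_h|>X/H$ somewhere on such an interval, then $|S_h|>X/(2H)$ throughout it. The number of intervals on which this happens is
\[
\ll\frac{X\log^2X}{w(X/H)^2}\ll H^4\log^3X .
\]
So the $\ell$ that are bad at height $X$ are covered by $O(X^{7\eta}\log^3X)$ intervals of length at most $1/X$.

Let $\mathcal B_\eta$ be the set of $\ell\in[-K,K]$ that are bad at infinitely many heights. For $\alpha>7\eta$ the sum of $X^{7\eta-\alpha}\log^3X$ over powers of $2$ converges. Hence $\mathcal B_\eta$ has Hausdorff dimension at most $7\eta$, and $\bigcap_\eta\mathcal B_\eta$ has dimension zero. If $\ell$ lies outside this intersection, then for some $\eta$ the bound \eqref{block} holds at all large heights. Summing over dyadic blocks proves the proposition with $\delta=\eta/2$.
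\end{proof}

\section{Points on the Line and Multiple Points}

\begin{lem}\label{arc}
Let $(f_n)$ be a sequence of real analytic functions on an open set $\Omega\subset\R^2$. Every $x\in\Omega$ outside a countable set has the following property. If $f_n(x)$ takes the same value for all $n$ in some set $\mathcal N$, then there is a nonconstant real analytic arc $x(z)\in\Omega$, $0\le z\le1$, with $x(0)=x$, along which the $f_n$ with $n\in\mathcal N$ all coincide.
\end{lem}

\begin{proof}
For a finite set $\mathcal N_0$ of indices, let $W(\mathcal N_0)$ be the set on which the $f_n$ with $n\in\mathcal N_0$ coincide. Discard the isolated points of all these sets. This removes only countably many points.

Let $x$ be any other point, and let $\mathcal N$ be as in the statement. The ring of convergent power series at $x$ is Noetherian. So the ideal generated by the germs $f_n-f_m$, $m,n\in\mathcal N$, is generated by those with $m,n$ in a finite subset $\mathcal N_0$. The point $x$ lies in $W(\mathcal N_0)$ and is not isolated there. By the curve selection lemma, $W(\mathcal N_0)$ contains a nonconstant analytic arc starting at $x$. (In two variables this follows from the Weierstrass preparation theorem and Puiseux's theorem.) For any $m,n\in\mathcal N$, the analytic function $f_n(x(z))-f_m(x(z))$ vanishes for small $z$, and hence on all of $[0,1]$.
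\end{proof}

\begin{prop}\label{finite}
\begin{enumerate}
\item[(i)] Let $F\in\mathcal S$ have positive degree, and suppose that $\sum|b_n|^2/n=\infty$. Then $F_\lambda$ satisfies the Finiteness Conjecture for all but countably many $\lambda$.
\item[(ii)] Assume the Riemann hypothesis for $\z$. Then $G_\tau$ satisfies the Finiteness Conjecture for all but countably many $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $K$, write $\ell=\log\lambda$, and let $\Omega=\{(\phi,\ell):|\phi|<4,\ |\ell|<K\}$. For all large $n$, the shifted Gram point $g_n$ is a real analytic function on $\Omega$, and $g_n\sim2\pi n/(d\log n)$ uniformly. Put $f_n=Z_F(g_n)^2$.

Suppose that $F_\lambda$ has infinitely many $a$-points on the half-line. Then, at the corresponding point $x=(\phi,\ell)$, we have $f_n(x)=|a|^2$ for all $n$ in an infinite set $\mathcal N$. It suffices to show that $x$ belongs to the countable set of Lemma \ref{arc}. If not, let $x(z)=(\phi(z),\ell(z))$ be the arc given by that lemma, and fix $m\in\mathcal N$.

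Suppose first that $\ell(z)$ is constant. Then $\phi(z)$ fills an interval. Take $n\in\mathcal N$ with $n>m$. The analytic function $h(y)=Z_F(\vt^{-1}(y))^2$ satisfies $h(y+\pi(n-m))=h(y)$ on an interval, and hence for all large $y$. So $Z_F$ is bounded, contrary to Lemma \ref{large}.

Otherwise the arc contains a point $(\phi',\ell')$ with $\ell'\ne\ell$. Let $n\in\mathcal N$ be large, and let $g$ and $g'$ be the values of $g_n$ at $(\phi,\ell)$ and $(\phi',\ell')$. Then
\[
\big(\theta_F(g')+\ell'g'\big)-\big(\theta_F(g)+\ell'g\big)=\phi-\phi'+(\ell-\ell')g,
\]
so $|g'-g|\gg g/\log g$. Every $t$ between $g$ and $g'$ equals $g_n(x(z))$ for some $z$. Therefore $Z_F(t)^2\le\max_zf_m(x(z))$ on this whole interval. The bound is independent of $n$, which again contradicts Lemma \ref{large}.

(ii) For $G_\tau$, with $\lambda=1$, we may take
\begin{equation}\label{Gpolar}
\vt(t)=\theta(t)+2\theta_1(t+\tau),\qquad Z_{G_\tau}(t)=Z(t)Z_1(t+\tau)^2 .
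\end{equation}
We repeat the argument with $\tau$ in place of $\ell$ and $f_n=Z_{G_\tau}(g_n)^2$. An arc on which $\tau$ is constant is excluded as before. Otherwise, shorten the arc so that $f_m>0$ on it. By analyticity it still contains a point with $\tau'\ne\tau$. From
\[
\theta(g')-\theta(g)+2\big(\theta_1(g'+\tau')-\theta_1(g+\tau)\big)=\phi-\phi'
\]
and the mean value theorem, we get $g'-g\to-\frac23(\tau'-\tau)\neq0$ as $n\to\infty$ in $\mathcal N$. Since $f_n=f_m>0$ on the arc, $Z$ has no zero between $g$ and $g'$. Under the Riemann hypothesis this contradicts Littlewood's theorem that the gaps between ordinates of zeros of $\z$ tend to zero \cite[\S9.11]{Tit}.
\end{proof}

\begin{lem}\label{simple}
Let $F\in\mathcal S$ have positive degree. For all but countably many $\lambda$, and for every $a\ne0$, the function $F_\lambda$ has at most one multiple $a$-point.
\end{lem}

\begin{proof}
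A multiple $a$-point satisfies $(F'/F)(s)=\ell$, where $\ell=\log\lambda$. Discard the countably many $\ell$ that are critical values of $F'/F$. Suppose that $s_1\ne s_2$ are multiple $a$-points for the same $a$. Near each of them, the equation $(F'/F)(s)=\ell$ defines a holomorphic function $s_j(\ell)$. The value $v_j(\ell)=e^{(1/2-s_j)\ell}F(s_j)$ has logarithmic derivative $\frac12-s_j$. So $v_1/v_2$ has nonzero derivative. It follows that $(s_1,s_2,\ell)$ is an isolated solution in $\C^3$ of the system
\[
\frac{F'}F(s_1)=\frac{F'}F(s_2)=\ell,\qquad e^{-s_1\ell}F(s_1)=e^{-s_2\ell}F(s_2).
\]
There are only countably many isolated solutions.
\end{proof}

\section{The Proofs of Theorem \ref{generic} and Theorem \ref{class}}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal E_F$ be the union of the exceptional sets in Proposition \ref{equi}, Lemma \ref{simple} and, when it applies, Proposition \ref{finite}(i). This set has Hausdorff dimension zero. Part (i) follows from Theorem \ref{exact} and Proposition \ref{equi}. Parts (ii) and (iii) are Proposition \ref{finite}(i) and Lemma \ref{simple}.
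\end{proof}

We turn to $G_\tau$, with $\vt$ as in \eqref{Gpolar}. Let $\mathcal T$ be the sequence of heights $T$ for which $\Psi=j^{3/4}$, $j=1,2,\ldots$. Then $\sum_{T\in\mathcal T}\Psi^{-2}<\infty$, and the ratio of consecutive values of $\log T$ tends to $1$. Note that
\[
\sum_{T_0<g_n\le T}\frac1{g_n}\sim\mathcal W:=\frac3{4\pi}\log^2T .
\]

\begin{prop}\label{joint}
For almost every $\tau$ the following holds. For all real $\phi$ and all rational $u,v$, the sum of $1/g_n$ over the $g_n\in(T_0,T]$ with
\[
(-1)^nZ(g_n)>e^{u\sqrt\Psi}\qquad\text{and}\qquad|Z_1(g_n+\tau)|>e^{v\sqrt\Psi}
\]
is $\big(\frac12Q(u)Q(v)+o(1)\big)\mathcal W$ as $T\to\infty$ in $\mathcal T$.
\end{prop}

\begin{proof}
Let $e_\pm(t)$ be the indicator function of the condition $\pm Z(t)>e^{u\sqrt\Psi}$. Let $\mathcal X_0$ and $\mathcal X_1$ be the sets of solutions in $[T_0/2,2T]$ of $|Z(x)|=e^{u\sqrt\Psi}$ and of $|Z_1(x)|=e^{v\sqrt\Psi}$ respectively. None of these depends on $\tau$. For rational $\xi$ and integers $m\ne0$ consider
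\begin{equation}\label{sumA}
\int e_\pm(t)\exp\Big(\frac{i\xi P_1(t+\tau)}{\sqrt\Psi}\Big)e^{im\vt(t)}d\omega_T(t)
\end{equation}
and
\begin{equation}\label{sumB}
\frac1{\mathcal W}\sum_{x\in\mathcal X_0}\frac{e^{im\vt(x)}}x,\qquad
\frac1{\mathcal W}\sum_{x\in\mathcal X_1}\frac{e^{im\vt(x-\tau)}}x .
\end{equation}

Lemma \ref{meansq} applies to all three expressions. In the first two, absorb $e^{im\theta}$ into the measure and take the phase $2m\theta_1$. In the third, note that $\vt(x-\tau)=\theta(x-\tau)+2\theta_1(x)$; absorb $e^{2im\theta_1}$ into the measure and replace $\tau$ by $-\tau$. For \eqref{sumB}, the hypothesis on the measure follows from Lemma \ref{level}.

Thus each expression has mean square $O(\Psi^{-2})$ over $|\tau|\le K$. These bounds are summable over $\mathcal T$, so each expression tends to zero along $\mathcal T$ for almost every $\tau$. There are countably many choices of $K,u,v,\xi,m$ and the sign. Fix a $\tau$ for which all the expressions tend to zero. This choice does not involve $\phi$.

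Let $f_\pm(t)$ be $e_\pm(t)$ times the indicator function of $|Z_1(t+\tau)|>e^{v\sqrt\Psi}$. By Lemma \ref{clt},
\begin{equation}\label{zeromode}
\int(f_++f_-)\,d\omega_T\to Q(u)Q(v).
\end{equation}
Given $\epsilon>0$, choose a trigonometric polynomial $q$ with rational frequencies that is within $\epsilon$ of $\mathbf 1_{(v,\infty)}$ in $L^1$ of the standard Gaussian measure. A Fej\'er mean on a long period will do. By Lemma \ref{clt},
\[
\limsup_{T\to\infty}\int\Big|f_\pm(t)-e_\pm(t)\,q\Big(\frac{P_1(t+\tau)}{\sqrt\Psi}\Big)\Big|d\omega_T(t)\le\epsilon .
\]
Since \eqref{sumA} tends to zero, we conclude that
\begin{equation}\label{modes}
\int f_\pm\, e^{im\vt}\,d\omega_T\to0\qquad(m\ne0).
\end{equation}

We now pass from integrals to sums over shifted Gram points. Let $0<\eta<1$, and let $k\ge0$ be a smooth $2\pi$-periodic function of mean $1$, supported within $\eta$ of $2\pi\Z$. Let $I_n$ be the interval on which $|\vt(t)-\vt(g_n)|\le\eta$. If $n$ is even and $f_+$ is constant on $I_n$, then
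\[
\frac{f_+(g_n)}{g_n}=\frac{1+o(1)}{2\pi}\int_{I_n}f_+(t)\,k(\vt(t)+\phi)\,\vt'(t)\frac{dt}t .
\]
If $f_+$ is not constant on $I_n$, then $I_n$ contains a point $y$ of $\mathcal X_0\cup(\mathcal X_1-\tau)$, and $\vt(y)+\phi$ is within $\eta$ of $2\pi\Z$. Majorize the indicator function of this last condition by a trigonometric polynomial with constant term $O(\eta)$. The sums \eqref{sumB} tend to zero for $m\ne0$, and they are $O(1)$ for $m=0$. Hence the sum of $1/g_n$ over these exceptional $n$ is $\ll(\eta+o(1))\mathcal W$.

On $[T_0,T]$ we have $\vt'(t)\,dt/t=(1+o(1))\pi\mathcal W\,d\omega_T$. Therefore
\[
\frac1{\mathcal W}\sum_{\substack{T_0<g_n\le T\\ n\text{ even}}}\frac{f_+(g_n)}{g_n}
=\frac12\int f_+\,k(\vt+\phi)\,d\omega_T+O(\eta)+o(1).
\]
The Fourier series of $k$ converges absolutely. So, by \eqref{modes}, the integral equals $\int f_+\,d\omega_T+o(1)$. The same argument, with $\phi+\pi$ in place of $\phi$, treats $f_-$ and odd $n$. Add the two results, use \eqref{zeromode}, and let $\eta\to0$.
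\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\tau$ be as in Proposition \ref{joint}, let $a=|a|e^{i\phi}\neq0$, and let $T\in\mathcal T$. Choose $g_n\in(T_0,T]$ at random, with probability proportional to $1/g_n$, and put
\[
\varepsilon=\operatorname{sgn}\big((-1)^nZ(g_n)\big),\qquad y_0=\frac{\log|Z(g_n)|}{\sqrt\Psi},\qquad y_1=\frac{\log|Z_1(g_n+\tau)|}{\sqrt\Psi}.
\]
Apply the proposition to $\phi$ and to $\phi+\pi$. For each sign and all rational $u,v$, the event $\{\varepsilon=\pm1,\ y_0>u,\ y_1>v\}$ has limiting probability $\frac12Q(u)Q(v)$. The sum of these two limits tends to $1$ as $u,v\to-\infty$, so no mass is lost at or near zeros. Hence $(\varepsilon,y_0,y_1)$ converges in law to a uniform random sign and two standard normal variables, all independent.

By \eqref{Gpolar}, the inequality $(-1)^nZ_{G_\tau}(g_n)>|a|$ holds exactly when
\[
\varepsilon=1\qquad\text{and}\qquad y_0+2y_1>\frac{\log|a|}{\sqrt\Psi}.
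\]
The probability of this event tends to $\frac12\cdot\frac12=\frac14$. The probability that $(-1)^nZ_{G_\tau}(g_n)=|a|$ tends to zero. The sum of $1/g_n$ over $g_n\le T_0$ is $O(\mathcal W/\Psi^2)$. By Theorem \ref{exact}, Lemma \ref{count} and partial summation, we obtain
\[
\sum_{\substack{1<\gamma_a\le T\\ \beta_a>1/2}}\frac1{\gamma_a}\sim\frac{\mathcal W}4,\qquad
\sum_{\substack{1<\gamma_a\le T\\ \beta_a=1/2}}\frac1{\gamma_a}=o(\mathcal W),\qquad
\sum_{1<\gamma_a\le T}\frac1{\gamma_a}\sim\mathcal W
\]
as $T\to\infty$ in $\mathcal T$. All three sums increase with $T$, and consecutive values of $\mathcal W$ along $\mathcal T$ have ratio tending to $1$. So these relations hold as $T\to\infty$ without restriction. This proves the first assertion of the theorem. The last assertion is Proposition \ref{finite}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} Alp\"oge, L. ``Remark.'' Note accompanying a Lean formalization, November 2026. Available at \texttt{https://alpo.ge/remark.pdf}.

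\bibitem{Ari} Arias de Reyna, J. ``X-ray of Riemann zeta-function.'' (2003): preprint arXiv:math/0309433.

\bibitem{Ban} Banks, W., V. Castillo-Garate, L. Fontana, and C. Morpurgo. ``Self-intersections of the Riemann zeta function on the critical line.'' \textit{Journal of Mathematical Analysis and Applications} \textbf{406} (2013): 475--481.

\bibitem{BH} Bombieri, E. and D. A. Hejhal. ``On the distribution of zeros of linear combinations of Euler products.'' \textit{Duke Mathematical Journal} \textbf{80} (1995): 821--862.

\bibitem{Chr} Christ, T. ``Value-distribution of the Riemann zeta-function and related functions near the critical line.'' PhD diss., Universit\"at W\"urzburg, 2013. arXiv:1405.1553.

\bibitem{DEL} Davenport, H., P. Erd\H os, and W. J. LeVeque. ``On Weyl's criterion for uniform distribution.'' \textit{Michigan Mathematical Journal} \textbf{10} (1963): 311--314.

\bibitem{ET} Erd\H os, P. and S. J. Taylor. ``On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences.'' \textit{Proceedings of the London Mathematical Society (3)} \textbf{7} (1957): 598--615.

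\bibitem{Gou} Goulden, R. ``Gram's law for moving targets of the Riemann zeta-function.'' (2026): preprint arXiv:2611.23332.

\bibitem{HW} Hsu, P.-H. and P.-J. Wong. ``On Selberg's central limit theorem for Dirichlet $L$-functions.'' \textit{Journal de Th\'eorie des Nombres de Bordeaux} \textbf{32} (2020): 685--710.

\bibitem{KS} Kalpokas, J. and J. Steuding. ``On the value-distribution of the Riemann zeta-function on the critical line.'' \textit{Moscow Journal of Combinatorics and Number Theory} \textbf{1} (2011): 26--42.

\bibitem{KN} Kuipers, L. and H. Niederreiter. \textit{Uniform Distribution of Sequences}. New York: Wiley, 1974.

\bibitem{Les} Lester, S. J. ``$a$-Points of the Riemann zeta-function on the critical line.'' (2014): arXiv:1402.0169.

\bibitem{Lev} Levinson, N. ``Almost all roots of $\zeta(s)=a$ are arbitrarily close to $\sigma=1/2$.'' \textit{Proceedings of the National Academy of Sciences of the USA} \textbf{72} (1975): 1322--1324.

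\bibitem{MV} Montgomery, H. L. and R. C. Vaughan. ``Hilbert's inequality.'' \textit{Journal of the London Mathematical Society (2)} \textbf{8} (1974): 73--82.

\bibitem{RS} Radziwi\l\l, M. and K. Soundararajan. ``Selberg's central limit theorem for $\log|\zeta(1/2+it)|$.'' \textit{L'Enseignement Math\'ematique} \textbf{63} (2017): 1--19.

\bibitem{Sel} Selberg, A. ``Old and new conjectures and results about a class of Dirichlet series.'' In \textit{Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989)}, 367--385. Salerno: Universit\`a di Salerno, 1992.

\bibitem{Tit} Titchmarsh, E. C. \textit{The Theory of the Riemann Zeta-Function}, 2nd ed. Revised by D. R. Heath-Brown. Oxford: Oxford University Press, 1986.

\bibitem{Tsa} Tsang, K. M. ``The distribution of the values of the Riemann zeta-function.'' PhD diss., Princeton University, 1984.

\end{thebibliography}

\end{document}
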